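\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\Mr}{\gM_g^{1/r}[\epsilon]}
\newcommand{\MT}{\mathbf{MTSpin}^r(2)}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lra}{\longrightarrow}

\title[Picard groups of $r$-Spin moduli spaces]{The optimal range for the Picard group of the moduli space of $r$-Spin Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams computed the Picard group of the moduli space of $r$-Spin Riemann surfaces of genus $g \geq 9$. We determine exactly when his description holds: it does so if and only if $g \geq 3$ and $(g,r)$ is not one of $(3,4)$, $(4,3)$, $(4,6)$. In these three cases effective $r$-Spin structures give a divisor class which is independent of the Hodge class.
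\end{abstract}
\maketitle

\section{Introduction}

Fix integers $g, r \geq 2$ with $r \mid 2g-2$, and let $\gM_g^{1/r}$ be the moduli stack of Riemann surfaces $C$ of genus $g$ equipped with a line bundle $L$ and an isomorphism $L^{\otimes r} \cong K_C$. It is connected if $r$ is odd. If $r$ is even it has two components, distinguished by the Arf invariant $\epsilon$. In either case $\Mr$ denotes a component. Cohomology is that of the stack, and $\Pic$ is the group of algebraic line bundles.

For every $g$ the Pontrjagin--Thom construction gives a homomorphism
$$\alpha^* : P_r := H^2(\Omega^\infty_0 \MT;\bZ) \lra H^2(\Mr;\bZ).$$
Let $N_r$ be the product of two factors. The first is $1$, $4$ or $8$ according as $r$ is odd, $r \equiv 2 \bmod 4$ or $r \equiv 0 \bmod 4$, and the second is $\gcd(r,3)$. Our starting point is the following result.

\begin{thm}[Randal-Williams \cite{RW}]\label{thm:RW}
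The group $P_r$ is isomorphic to $\bZ \oplus \bZ/N_r$. It is generated by tautological classes $\lambda^{a/r}$, $\kappa_1^{a/r}$ and, for $r$ even, $\mu$. The class $\kappa := \kappa_1^{1/r} = \pi_!(c_1(L)^2)$ is rationally $12/r^2$ times the Hodge class $\lambda$, and
\begin{equation}\label{eq:index}
|P_r/\bZ\kappa| = \begin{cases} 48 & r \text{ even}\\ 12 & r \text{ odd.}\end{cases}
\end{equation}
For $g \geq 9$ both $\alpha^*$ and $c_1 : \Pic(\Mr) \to H^2(\Mr;\bZ)$ are isomorphisms.
\end{thm}

In the notation of \cite{RW}, the number (\ref{eq:index}) is $U_rN_r$.

\subsection{The optimal range}

Call $(g,r)$ \emph{exceptional} if it is $(3,4)$, $(4,3)$ or $(4,6)$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $g \geq 3$ and $(g,r)$ is not exceptional, then $\alpha^*$ and $c_1$ are injective and have the same image. Thus
$$\Pic(\Mr) \cong \bZ \oplus \bZ/N_r,$$
with the generators and relations of \cite{RW}, and $H_1(\Mr;\bZ) \cong \bZ/N_r$. If in addition $g \geq 4$, then $\alpha^*$ and $c_1$ are isomorphisms.
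\item If $(g,r)$ is exceptional, then $\Pic(\Mr)$ and $H^2(\Mr;\bZ)$ have rank at least two, for each $\epsilon$.
\item If $g=2$, then $\Pic(\Mr)$ is a torsion group.
\end{enumerate}
\end{thm}

\begin{cor}
The bound $g \geq 9$ in Theorem \ref{thm:RW} may be replaced by $g \geq 5$, but not by $g \geq 4$.
\end{cor}

\begin{example}
The presentation $\langle \lambda, \mu \mid 4(\lambda+4\mu)\rangle$ of the Picard group for $r=2$ is valid for all $g \geq 3$. The presentation $\langle \lambda, \lambda^{1/3} \mid 3(\lambda+3\lambda^{1/3})\rangle$ for $r=3$ is valid for $g=7,10,\ldots$ and fails for $g=4$. The presentation $\langle \mu, \lambda^{1/4} \mid 8(\mu-2\lambda^{1/4})\rangle$ for $r=4$ is valid for $g=5,7,\ldots$ and fails for $g=3$.
\end{example}

\subsection{The exceptional divisors}

For $r>2$ the locus where $H^0(C;L) \neq 0$ comes from a stratum of abelian differentials whose projectivisation has dimension $2g-2+(2g-2)/r$. This equals $\dim \gM_g - 1$ precisely when $(g,r)$ is $(3,4)$ or $(4,3)$.

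\begin{thm}\label{thm:divisor}
Let $(g,r)$ be $(3,4)$ or $(4,3)$, and let $D \subset \Mr$ be the divisorial part of the locus where $H^0(C;L) \neq 0$. Then $[D]$ is not a multiple of $\lambda$ in $\Pic(\Mr)\otimes\bQ$.
\end{thm}

We do not determine the exact rank of the Picard group in the three exceptional cases.

\subsection{Relation to earlier work}

The bound in \cite{RW} comes from the homological stability theorem of \cite{RWframed}. More was known for $r=2$. Harer \cite{Harer} computed the rational Picard group in large genus, and Putman \cite{PutmanH2} proved that $H^2$ has rank one for $g \geq 5$. Sierra \cite{Sierra} improved the stability range and computed the abelianisations in all genera; see also Bianchi \cite{Bianchi}. Putman's theorem concerns groups containing the Torelli group, so it does not apply when $r>2$. The loci of effective $r$-Spin structures, and their relation to Witten's class, were studied by Polishchuk \cite{Polishchuk}.

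Like Putman, we bound the rank by comparing with stabilisers of curves. We use the disordered arc complex of Harr, Vistrup and Wahl \cite{HVW} to move homology classes into genus three (\S\ref{sec:generation}), and Looijenga's theorem on Prym representations \cite{Looijenga} to identify them (\S\ref{sec:rank}). The integral statement (\S\ref{sec:integral}) rests on the generation theorem of Calderon and Salter \cite{CS}. The exceptional cases are treated with test curves (\S\ref{sec:exceptional}).

\section{Winding numbers and subsurfaces}\label{sec:winding}

Homology has complex coefficients unless others are displayed. We write $\Gamma(S)$ for the mapping class group of a surface $S$ relative to its boundary, $\Gamma_h = \Gamma(\Sigma_h)$ and $\Gamma_{h,b} = \Gamma(\Sigma_{h,b})$. We use Poincar\'e duality on surfaces without comment.

\subsection{Orbits}

An $r$-Spin structure on $\Sigma = \Sigma_g$ or $\Sigma_{g,1}$ is described by its winding number function $\varphi$, which takes values in $\bZ/r$ on oriented simple closed curves \cite{HJ}. The case $r=0$ describes framings of $\Sigma_{g,1}$. These functions form a torsor for $H^1(\Sigma;\bZ/r)$. A Dehn twist acts by
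$$T_c\varphi = \varphi \pm \varphi(c)[c],$$
and the values of $\varphi$ on the oriented boundary of a subsurface $S$ sum to $\chi(S)$. For $r$ even, $q(c) = \varphi(c)+1 \bmod 2$ is the associated quadratic form. For $r$ odd we declare all Arf invariants to be equal. A curve $c$ is \emph{admissible} if it is non-separating and $\varphi(c)=0$.

\begin{lem}\label{lem:orbits}
Let $S \subset \Sigma$ be a connected subsurface of genus at least two. Two structures which differ by a class coming from $H^1(S,\partial S;\bZ/r)$ lie in the same $\Gamma(S)$-orbit if and only if they have the same Arf invariant. If $r$ is even, both Arf invariants occur among such structures. This includes the case $r=0$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.9]{RWframed}, the structures on $S$ with a given boundary condition form one orbit if $r$ is odd and two if $r$ is even. In the second case the Arf invariant of $\Sigma$ can be changed by altering the structure on a handle of $S$, so it distinguishes the orbits.
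\end{proof}

In particular, for $g \geq 3$ the stabiliser of $\varphi$ acts transitively on admissible curves. On a one-holed torus with basis $a, b$, the mapping class group acts on $(\varphi(a),\varphi(b))$ through $\mathrm{SL}_2(\bZ)$. So every one-holed torus contains an admissible curve.

Now let $\Sigma = \Sigma_g$. In the rest of this section and in \S\S\ref{sec:generation}--\ref{sec:rank}, subsurfaces are connected and have connected complement. Then
$$X(S) := \varphi + H^1(S,\partial S;\bZ/r)$$
is a $\Gamma(S)$-set of structures on $\Sigma$. Let $G(S) = G_\varphi(S) \subset \Gamma(S)$ be the stabiliser of $\varphi$. Put $G = G(\Sigma)$, and let $G_1 \subset \Gamma_{g,1}$ be the group associated to the complement of a disc.

The stack $\Mr$ is aspherical, and its fundamental group is an extension of $G$ by $\bZ/r$. This group is also the quotient of $G_1$ by the fundamental group of the circle bundle of $L$ over $\Sigma$. The first cohomology of that circle bundle is $H^1(\Sigma;\bZ)$, which has no invariants. By the five-term sequence,
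\begin{equation}\label{eq:closed}
H^2(\Mr;\bZ) \hookrightarrow H^2(G_1;\bZ), \qquad H_2(G_1) \twoheadrightarrow H_2(G) = H_2(\Mr).
\end{equation}
For $g \geq 3$ we have $H^2(\Gamma_g) = \bC\lambda$, and $\lambda$ remains non-zero on $G$ and $G_1$ by transfer.

\subsection{Subsurfaces with two boundary components}

Let $S \cong \Sigma_{h,2}$ have boundary curves $\partial_1, \partial_2$, and put $y_i = \varphi(\partial_i)$, so that $y_1+y_2 = -2h$. Let $\delta \in H^1(S,\partial S;\bZ/r)$ be the class of $\partial_1$. The quotient $X(S)/\delta$ records the winding numbers of closed curves in $S$, and is a torsor for $H^1(\Sigma_h;\bZ/r)$. The formula for Dehn twists gives the following facts.
\begin{itemize}
\item The twist $T_{\partial_i}$ translates $X(S)$ by $\pm y_i\delta$.
\item Pushing $\partial_i$ around a loop $\gamma$ translates $X(S)/\delta$ by $\pm(y_i+1)[\gamma]$, with a sign independent of $i$.
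\item If $r$ and the $y_i$ are even, then $q(\partial_1)=1$, so translation by $\delta$ changes the Arf invariant.
\end{itemize}
Put $W(S) = \bC[X(S)/\delta]$. The next result is proved in Appendix \ref{app}.

\begin{prop}\label{prop:two}
\leavevmode
\begin{enumerate}
\item If $h \geq 3$ and $y_1=y_2=0$, then $\dim H_2(\Gamma(S);W(S)) \leq 1$.
\item Let $h=3$. Suppose that $r=2$, or that $r \in \{4,8\}$ and $y_1 \equiv y_2 \equiv 1 \bmod 4$. Then $H_2(G(S))$ is spanned by the images of the groups $H_2(G(S'))$ with $S' \subset S$ and $S' \cong \Sigma_{3,1}$.
\end{enumerate}
\end{prop}

\section{Generating the second homology}\label{sec:generation}

For $S \cong \Sigma_{h,b}$ with $b \in \{1,2\}$, put $n(S) = 2h+b$.

\begin{prop}\label{prop:gen}
If $n(S) \geq 7$ then $H_1(G(S))=0$. If $n(S) \geq 9$ then $H_2(G(S))$ is spanned by the images of the groups $H_2(G(S'))$ with $S' \subset S$ and $n(S') = n(S)-1$.
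\end{prop}

\begin{proof}
Write $n = n(S)$. Choose two points of $\partial S$, lying on different components if $b=2$. Let $\mathcal{D}$ be the \emph{disordered arc complex}. Its simplices are the jointly non-separating systems of disjoint arcs between these points whose orders at the two points agree. We use three facts from \cite[\S 2]{HVW}:
\begin{itemize}
\item $\mathcal{D}$ is $\frac{n-5}{3}$-connected;
\item $\Gamma(S)$ is transitive on $p$-simplices;
\item the complement $S_\sigma$ of a $p$-simplex has one or two boundary components, and $n(S_\sigma) = n-p-1$.
\end{itemize}
The action of $G(S)$ preserves the order of the arcs. It gives a spectral sequence
$$E^1_{p,q} = \bigoplus_{\sigma \in \mathcal{D}_p/G(S)} H_q(G(S_\sigma)), \qquad p \geq -1,$$
with $E^1_{-1,q} = H_q(G(S))$, and $E^\infty_{-1,k}=0$ if $n \geq 3k+2$.

We first compute the bottom row. Fix an arc $e$ outside $S$ joining the two points, and give an arc $a$ the label $\varphi(a \cup e) \in \bZ/r$. The labels define maps
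\begin{equation}\label{eq:words}
\mathcal{D}_p/G(S) \lra (\bZ/r)^{p+1}
\end{equation}
under which face maps delete a letter. We claim that (\ref{eq:words}) is a bijection if $n-p-1 \geq 5$.

Fix a $p$-simplex $\sigma$. By transitivity, the source is the set of $\Gamma(S_\sigma)$-orbits in $\Gamma(S)\varphi$. By Lemma \ref{lem:orbits}, $\Gamma(S)\varphi$ consists of the elements of $X(S)$ with the same Arf invariant as $\varphi$. As $S_\sigma$ is connected, evaluation on the arcs gives an exact sequence
$$0 \to H^1(S_\sigma,\partial S_\sigma;\bZ/r) \to H^1(S,\partial S;\bZ/r) \to (\bZ/r)^{p+1} \to 0.$$
The surface $S_\sigma$ has genus at least two. By Lemma \ref{lem:orbits} again, the structures with given labels and given Arf invariant form exactly one $\Gamma(S_\sigma)$-orbit. This proves the claim.

The augmented complex of all words in $\bZ/r$ is acyclic, since prefixing a fixed letter is a contraction. Hence $E^2_{1,0}=0$ for $n \geq 8$, and $E^2_{2,0}=0$ for $n \geq 9$.

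If $n=7$ then $G(S)$ has finite index in $\Gamma_{3,1}$ and contains all separating twists. Such a subgroup has finite abelianisation, by Putman \cite[Corollary C]{PutmanH1}. For $n \geq 8$ the vanishing of $E^\infty_{-1,1}$ and $E^2_{1,0}$ shows that $d^1 : E^1_{0,1} \to E^1_{-1,1}$ is onto. The first statement follows by induction.

For $n \geq 9$ we now know that $E^1_{1,1}$, $E^2_{2,0}$ and $E^\infty_{-1,2}$ all vanish. So $d^1 : E^1_{0,2} \to E^1_{-1,2}$ is onto, which is the second statement.
\end{proof}

\section{The rank of the second cohomology}\label{sec:rank}

\begin{thm}\label{thm:rank}
If $g \geq 5$, or if $(g,r)=(4,2)$, then $H^2(\Mr;\bQ) = \bQ\lambda$.
\end{thm}

Let $V$ be the permutation representation of $\Gamma_g$ on the set of all $r$-Spin structures. By Shapiro's lemma, $H_2(\Gamma_g;V)$ is the sum of the groups $H_2(G)$ for the possible Arf invariants. A subsurface $S$ and a structure $\psi$ determine a map
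$$j_{S,\psi} : H_2(G_\psi(S)) \lra H_2(\Gamma_g;V).$$
If $\psi'-\psi$ is supported outside $S$ then $G_\psi(S) = G_{\psi'}(S)$. Inner automorphisms act trivially on homology, so
\begin{equation}\label{eq:conj}
j_{S,\psi} = j_{S,f\psi} \quad \text{if $f$ is supported outside $S$.}
\end{equation}

\begin{lem}\label{lem:indep}
Let $(g,r)$ be as in Theorem \ref{thm:rank}, and let $S' \cong \Sigma_{g-1,1}$. If $\psi$ and $\psi'$ agree on $S'$ and have the same Arf invariant, then $j_{S',\psi} = j_{S',\psi'}$.
\end{lem}

\begin{proof}
Let $T$ be the one-holed torus complementary to $S'$. If $r=2$ then $\psi$ and $\psi'$ are related by $\Gamma(T)$, and (\ref{eq:conj}) applies. So assume that $r>2$, and hence $g \geq 5$.

By Proposition \ref{prop:gen} it is enough to show that $j_{R,\psi} = j_{R,\psi'}$ for each $R \subset S'$ with $R \cong \Sigma_{3,2}$. The complement $Q$ of $R$ in $\Sigma$ contains $T$ and has genus $g-4$. If $g \geq 6$ we conclude by Lemma \ref{lem:orbits} and (\ref{eq:conj}).

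It remains to treat $g=5$ and $r \in \{4,8\}$. Let $y_1, y_2$ be the boundary values of $R$. Then $y_1+y_2=-6$, and the boundary values of $Q$ are $-y_1, -y_2$.

Suppose that $y_1 \equiv 1 \bmod 4$, so that also $y_2 \equiv 1 \bmod 4$. By Proposition \ref{prop:two}(2) we may replace $R$ by subsurfaces of type $\Sigma_{3,1}$. Their complements have genus two, and we conclude as before.

Otherwise $\gcd(1-y_1,r)$ divides $2$, and we show that $\psi$ and $\psi'$ are related by $\Gamma(Q)$. Using $\Gamma(T)$ we may assume that they agree modulo $2$. By pushing a boundary component of $Q$ around loops in $T$, we may then arrange that $\psi'-\psi = k\delta$ for some $k$. The boundary twists translate by the multiples of $y_1\delta$ and $y_2\delta$. If $y_1$ is odd, these give all multiples of $\delta$. If $y_1$ is even they give all even multiples, as $y_1+y_2=-6$, and $k$ is even because the Arf invariants agree.
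\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By (\ref{eq:closed}) and Proposition \ref{prop:gen}, the group $H_2(G)$ is spanned by the images of maps $j_{S',\psi}$ with $S' \cong \Sigma_{g-1,1}$. When $(g,r)=(4,2)$, the passage from $\Sigma_{3,2}$ to $\Sigma_{3,1}$ uses Proposition \ref{prop:two}(2) instead.

Fix a non-separating curve $c$, and let $S$ be the complement of an annulus around it. Let $X(S)$ be the set of structures for which $c$ is admissible. Summing over the fibres of $X(S) \to X(S)/\delta$ gives an equivariant map $W(S) \to V$, and hence a map
$$\Phi : H_2(\Gamma(S);W(S)) \lra H_2(\Gamma_g;V) \lra H_2(G),$$
where the second arrow is projection to the summand. By Proposition \ref{prop:two}(1), the image of $\Phi$ has dimension at most one.

Consider a pair $(S',\psi)$ as above. The torus complementary to $S'$ contains an admissible curve. After applying an element of $\Gamma_g$ to the pair, which does not change the image of $j_{S',\psi}$, we may take this curve to be $c$. The composition
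$$H_2(G_\psi(S')) \lra H_2(\Gamma(S);W(S)) \overset{\Phi}\lra H_2(G)$$
is the sum of the maps $j_{S',\psi+k\delta}$ over those $k \in \bZ/r$ for which $\psi+k\delta$ has the same Arf invariant as $\psi$. By Lemma \ref{lem:indep} this is a positive multiple of $j_{S',\psi}$. So the image of $j_{S',\psi}$ lies in that of $\Phi$. Hence $\dim H_2(G) \leq 1$, and we know that $\lambda \neq 0$.
\end{proof}

\section{Torsion and divisibility}\label{sec:integral}

Let $A \subset H^2(G_1;\bZ)$ be the group of classes which are rationally multiples of $\lambda$. It contains the torsion subgroup.

\begin{thm}\label{thm:integral}
If $g \geq 5$, or if $r=2$ and $g \geq 3$, then $\alpha^* : P_r \to A$ is an isomorphism.
\end{thm}

\subsection{The framed subgroup}

Choose a framing $\tilde\varphi$ of $\Sigma_{g,1}$ which reduces to $\varphi$, and let $F \subset G_1$ be its stabiliser. Put $H_\bZ = H^1(\Sigma_{g,1};\bZ)$. Calderon and Salter \cite{CS} prove that for $g \geq 5$ the group $F$ is generated by twists about $\tilde\varphi$-admissible curves.

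\begin{lem}\label{lem:H1}
Let $g \geq 5$.
\begin{enumerate}
\item The order of $H_1(F;\bZ)$ divides $24$.
\item The group $H_1(G_1;\bZ)$ is generated by the class $t$ of an admissible twist. In particular it is a quotient of $H_1(F;\bZ)$.
\item If $r$ is odd then $t$ has odd order.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The generators of $F$ are conjugate, so $H_1(F;\bZ)$ is cyclic. The configurations of curves $A_8$ and $E_8$ each fill $\Sigma_{4,1}$. Each determines a framing for which its eight curves are admissible, and both framings have Arf invariant $0$. By Lemma \ref{lem:orbits}, some subsurface $\Sigma_{4,1} \subset \Sigma_{g,1}$ is filled by an admissible configuration of each type. Its boundary twist is $(T_1 \cdots T_8)^{18}$ for $A_8$ and $(T_1 \cdots T_8)^{15}$ for $E_8$ (see \cite{Matsumoto}). So the generator is killed by $144-120=24$.

(2) Let $K \subset G_1$ be generated by the $\varphi$-admissible twists, all of which are conjugate in $G_1$. As $F \subset K$, it suffices to show that $K$ is transitive on the framings in $\tilde\varphi + rH_\bZ$ which have the same Arf invariant as $\tilde\varphi$.

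Let $\tilde\psi$ be such a framing, with quadratic form $q$, and let $v$ be a primitive homology class. Bounding pair maps of genus one change winding numbers by $\pm 2$. So the simple curves representing $v$ realise every winding number of parity $q(v)+1$. Put $r' = \mathrm{lcm}(r,2)$. If $q(v)=1$, choose such a curve $c$ with $\tilde\psi(c)=r'$. Then $T_c^{\pm1} \in K$ translates $\tilde\psi$ by $\pm r'v$ and does not change $q$. The primitive classes with $q(v)=1$ generate homology, so $K$ is transitive on $\tilde\psi + r'H_\bZ$. This finishes the proof for $r$ even.

For $r$ odd, every primitive class contains a $\varphi$-admissible curve, so $K$ surjects onto $\Sp_{2g}(\bF_2)$. It is therefore transitive on the quadratic forms of given Arf invariant, and $q$ determines $\tilde\psi$ modulo $2r$.

(3) Fix a non-separating curve $c$, and let $\Gamma' \cong \Gamma_{g-1,3}$ be the mapping class group of its complement. Let $Y$ be the set of all $r$-Spin structures. The sum of the $r^{2g-1}$ structures for which $c$ is admissible is $\Gamma'$-invariant, so it defines a map
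$$H_1(\Gamma';\bZ) \lra H_1(\Gamma_{g,1};\bZ[Y]) \cong H_1(G_1;\bZ).$$
This sends the boundary twist $T_c$ to $r^{2g-1}t$. But $\Gamma'$ is perfect.
\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}

We first prove injectivity. As $\lambda$ is rationally non-zero, it suffices to show that $H_1(G_1;\bZ) \to H_1(\Omega_0^\infty\MT;\bZ)$ is onto. Embed $\Sigma_{g,1}$ in a closed $r$-Spin surface of large genus. The map $\alpha$ commutes with this embedding up to translation, and in large genus it is an isomorphism on $H_1$ \cite{RW}. By Lemma \ref{lem:H1}(2) the target is therefore generated by an admissible twist, and $G_1$ contains one.

It remains to show that $|A/\bZ\kappa|$ divides the number (\ref{eq:index}).

\subsubsection*{Case 1: $g \geq 5$}
Define a crossed homomorphism $\theta : G_1 \to H_\bZ$ by $r\theta(f) = f\tilde\varphi - \tilde\varphi$. Up to sign, $\kappa$ is represented by the cocycle
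\begin{equation}\label{eq:cocycle}
(f_1,f_2) \longmapsto \theta(f_1) \cdot f_1\theta(f_2).
\end{equation}
This is a version of Morita's formula \cite{Morita}, and can be seen as follows. On the universal $\Sigma_{g,1}$-bundle over $BG_1$, the framing trivialises $L$ along the fibrewise boundary. The relative class $c_1(L)$ vanishes on the fibre, and its leading term in the Serre spectral sequence is $\pm[\theta] \in H^1(G_1;H_\bZ)$. The fibre integral of its square is then given by (\ref{eq:cocycle}), and the disc which closes up the fibre contributes nothing.

The cocycle (\ref{eq:cocycle}) vanishes on $F$, so $A$ restricts to torsion classes on $F$. By Lemma \ref{lem:H1}(1), the kernel $A_0$ of $A \to H^2(F;\bZ)$ has index dividing $24$, and it contains $\kappa$. By Lemma \ref{lem:H1}(2), $A_0$ is torsion-free. Since $H^1(F;\bZ)=0$, each $x \in A_0$ lifts uniquely to $H^2(G_1,F;\bZ)$. If $x = a\kappa$ rationally, then the same holds for the lifts.

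Take bounding pair maps of genus one about two curves with algebraic intersection number one, and let $f_1, f_2 \in G_1$ be their $(r'/2)$-th powers. These lie in the Torelli group, so $w = [f_1,f_2]$ lies in $F$. Moreover $\theta(f_1)\cdot\theta(f_2) = \pm e$, where $e=1$ for $r$ even and $e=4$ for $r$ odd. The bar chain
$$[f_1|f_2] - [f_2|f_1] - [w|f_2f_1]$$
has boundary $-[w]$, so it is a cycle relative to $F$. The cocycle (\ref{eq:cocycle}) takes the value $\pm 2e$ on it. Hence $2ea \in \bZ$, and $|A_0/\bZ\kappa|$ divides $2e$.

Thus $|A/\bZ\kappa|$ divides $48e$, which settles the case of even $r$. Let $r$ be odd. The torsion of $A$ has odd order by Lemma \ref{lem:H1}(3). The group $G_1$ has odd index $r^{2g}$ in $\Gamma_{g,1}$, and $H^2(\Gamma_{g,1};\bZ) = \bZ\lambda$. By transfer, $\lambda$ is not divisible by $2$ modulo torsion. As $\kappa = 12\lambda/r^2$ rationally, the $2$-part of $|A/\bZ\kappa|$ is $4$. So this order divides $12$.

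\subsubsection*{Case 2: $r=2$ and $g \in \{3,4\}$}
Here $H_1(G_1;\bZ) \cong \bZ/4$ by Sierra \cite[Appendix]{Sierra}, and $\kappa = 3\lambda$ rationally. So it suffices to show that $\lambda$ takes the value $4$ on some class in $H_2(G_1;\bZ)$.

Let $\hat{G}$ be the central extension of $G_1$ pulled back from the universal cover of $\Sp_{2g}(\bR)$. It is classified by $\pm\lambda$. By the five-term sequence, we must show that a generator $z$ of its kernel satisfies $4z=0$ in $H_1(\hat{G};\bZ)$.

The Torelli group lifts canonically to $\hat{G}$. So does an admissible twist, along the one-parameter group of transvections which contains its image. The lifts of admissible twists are conjugate, and define a class $\hat{t} \in H_1(\hat{G};\bZ)$.

Choose a chain $c_1,\ldots,c_5$ of admissible curves whose neighbourhood has non-separating boundary curves $d$ and $d'$. Such a chain exists for either Arf invariant, because the value of $q$ on a sixth curve extending the chain can be chosen to give either one. The curves $d$ and $d'$ are admissible, as $q(c_1+c_3+c_5)=1$. Let $s$ bound a neighbourhood of $c_1 \cup c_2$. For a suitable choice of $z$, the chain relations lift to
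$$(T_{c_1}T_{c_2})^6 = z\,T_s, \qquad (T_{c_1}\cdots T_{c_5})^6 = z^3\,T_dT_{d'}.$$
Indeed, the exponents may be computed after projecting to $\Sp_2(\bR)$ and $\Sp_4(\bR)$. There they are the degrees $12/12$ and $30/10$ of $\lambda$ on the corresponding Lefschetz fibrations of genus one and two.

By Johnson \cite{Johnson}, $T_s^2$ lies in the commutator subgroup of the Torelli group, which is contained in $G_1$. Hence $24\hat{t} = 2z$ and $28\hat{t} = 3z$. It follows that $14z = 168\hat{t} = 18z$, as required. \qed

\section{Passing to Picard groups}\label{sec:picard}

For $g \geq 3$ we have $H^1(\Mr;\bZ)=0$ by Proposition \ref{prop:gen}. This implies that $c_1 : \Pic(\Mr) \to H^2(\Mr;\bZ)$ is injective \cite[\S 6.3]{RW}.

The cokernel of $c_1$ is torsion-free. Indeed, if $nx = c_1(M)$ then the Kummer sequence shows that $M = M'^{\otimes n}$ for some $M'$. The class $x - c_1(M')$ is torsion, so it is the Chern class of a flat bundle of finite order, and such a bundle is algebraic.

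\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (3)]
Let $g \geq 3$ and let $(g,r)$ be non-exceptional, so that Theorem \ref{thm:integral} applies. Together with (\ref{eq:closed}), it shows that $\alpha^*$ identifies $P_r$ with the group of rational multiples of $\lambda$ in $H^2(\Mr;\bZ)$. This determines the torsion of $H^2$, and hence $H_1$. The group in question lies in the image of $c_1$, since $\lambda$ does and the cokernel is torsion-free. If $g \geq 4$, it is the whole of $H^2$ by Theorem \ref{thm:rank}.

For $(g,r)=(3,2)$ we must still show that $\Pic\otimes\bQ$ is spanned by $\lambda$. It is enough to do so on the moduli space of curves of genus three with level two structure, which is a finite cover. The non-hyperelliptic part of this space is the space of seven ordered points in general position in the plane, up to projectivities \cite[Chapter IX]{DO}. This is an open subset of $\bC^6$. So the rational Picard group is spanned by the $36$ components of the hyperelliptic locus. Each of them is the zero set of an even theta constant, and so is a multiple of $\lambda$.

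For $g=2$ the level two moduli space is $M_{0,6}$, an open subset of $\bC^3$. Its rational Picard group vanishes, which gives (3).
\end{proof}

\section{The exceptional cases}\label{sec:exceptional}

Let $(g,r)$ be $(4,3)$ or $(3,4)$, and put $m = (2g-2)/r$, which is $2$ or $1$ respectively. The space of pairs $(C, q_1+\cdots+q_m)$ with $K_C \sim r\sum q_i$ has pure dimension $3g-4$. The map sending such a pair to $(C,\mathcal{O}(\sum q_i))$ has finite fibres, except over hyperelliptic curves of genus four. The divisor $D$ is the union of the components of the closure of its image which have dimension $3g-4$.

As we work rationally, we may replace $\Mr$ by the \'etale cover of $\gM_g$ with fundamental group $G$. Separating twists act trivially on $r$-Spin structures, so this extends to a finite \'etale cover $\gN$ of the moduli stack of curves of compact type. Let $\overline{D}$ be the closure of $D$ in $\gN$.

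\subsection{Elliptic tails}

On an elliptic tail $E$ the limit of $L$, twisted by the node to have degree zero, is an $r$-torsion line bundle. Call its order the \emph{type} of the tail. Equivalently, the type is the order of $(\varphi(a),\varphi(b))$ for a basis $a,b$ of $E$. For $r=4$, tails of types $1$ and $2$ have odd Arf invariant, and tails of type $4$ have even Arf invariant.

By Lemma \ref{lem:orbits}, the boundary of $\gN$ has one irreducible component $\Delta_t$ for each type $t$. When $g=4$ it has one further component $\Delta'$, whose general curve has two components of genus two.

Let $t_0=3$ if $r=3$. If $r=4$, let $t_0=2$ for $\epsilon=0$ and $t_0=4$ for $\epsilon=1$. Fix a general curve $C$ of genus $g-1$ and an elliptic curve $E$. Let $B \subset \gN$ be the complete curve of all structures with a tail of type $t_0$ on the curves $C \cup_p E$, for $p \in C$.

\begin{lem}\label{lem:tails}
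A curve in $\overline{D}$ has at most $m$ elliptic tails of type different from $1$. The set $B \cap \overline{D}$ is finite and non-empty.
\end{lem}

\begin{proof}
Write a point of $\overline{D}$ as a limit of pairs $(C',\mathcal{O}(\sum q_i))$. On each component of the limit curve, the limit of $L$ is given by those $q_i$ which specialise to smooth points of that component, up to a divisor supported at the nodes. Thus every tail of type different from $1$ receives one of the $q_i$. This proves the first statement.

At a point of $B \cap \overline{D}$, the component $C$ receives at most $m-1$ of the $q_i$. So $K_C \sim 3q+p$ for some $q \in C$ if $g=4$, and $K_C \sim 2p$ if $g=3$. There are only finitely many such $p$.

Conversely, choose such a $p$, with $q \neq p$ if $g=4$. Let $p' \in E$ be the node, and choose $q' \in E$ with $q'-p'$ of order $t_0$. Then $E$ has a differential with divisor $r(q'-p')$. The orders of the two differentials at the node add up to $-2$, and there is no residue. By \cite[Theorem 1.3]{BCGGM} the resulting pointed curve is a limit of smooth curves with $K \sim r\sum q_i$. For $g=4$ these are not hyperelliptic, as $C$ is not. For $g=3$ the limiting theta characteristic on $C$ is $\mathcal{O}(p)$, which is odd, so the choice of $t_0$ gives total Arf invariant $\epsilon$. In both cases we obtain a point of $B \cap \overline{D}$.
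\end{proof}

\subsection{Test curves}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Suppose that $[D]$ is a multiple of $\lambda$. Then on $\gN$ we have
$$[\overline{D}] = a\lambda + \sum_t b_t[\Delta_t] + b'[\Delta'],$$
where the last term is absent if $g=3$. All the families below have constant Jacobian, so $\lambda$ has degree zero on them. We take the full preimage of each family in $\gN$, subject to prescribed types of its tails, and divide intersection numbers by the degree of this covering.

The intersection number of $\overline{D}$ with $B$ is $(4-2g)b_{t_0}$. It is positive by Lemma \ref{lem:tails}, so $b_{t_0} \neq 0$. We shall contradict this using families which, by the same lemma, are disjoint from $\overline{D}$.

Let $g=4$. Attach four fixed tails of type $3$ to a rational curve, and let one attaching point move. The four sections have self-intersection $-1$ and there are three collisions, so $-4b_3+3b'=0$. Next attach three fixed tails of type $3$ to a fixed elliptic curve, and let one attaching point move. The sections have self-intersections $-2,-1,-1$ and there are two collisions, so $-4b_3+2b'=0$. Hence $b_3=0$.

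Let $g=3$. Attach two fixed tails, of types $s,t \in \{2,4\}$, to a fixed elliptic curve $E_0$, and let one attaching point move. Both sections have self-intersection $-1$. At the single collision $E_0$ becomes a tail. Its Arf invariant is determined by $s$, $t$ and $\epsilon$, and all structures on $E_0$ with that invariant occur equally often. Therefore
$$b_s+b_t = \begin{cases} b_4 & \text{if $E_0$ is even}\\ (b_1+3b_2)/4 & \text{if $E_0$ is odd.}\end{cases}$$
If $\epsilon=0$, the choices $(s,t)=(4,4)$ and $(2,2)$ give $2b_4=b_4$ and $2b_2=b_4$. So $b_2=0$. If $\epsilon=1$, the choice $(2,4)$ gives $b_2=0$. The choices $(2,2)$ and $(4,4)$ then give $2b_4 = (b_1+3b_2)/4 = 2b_2$, so $b_4=0$.

In every case $b_{t_0}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $(3,4)$ and $(4,3)$ the classes $\lambda$ and $[D]$ are linearly independent. The map $\gM_4^{1/6}[\epsilon] \to \gM_4^{1/3}$ is finite and surjective on coarse spaces, so they remain independent on $\gM_4^{1/6}[\epsilon]$. The statement for $H^2$ follows because $c_1$ is injective.
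\end{proof}

\appendix

\section{A calculation with configuration spaces}\label{app}

Here we prove Proposition \ref{prop:two}. Let $S \cong \Sigma_{h,2}$ with $h \geq 3$, and put $u_i = y_i+1$ and $H = H^1(\Sigma_h;\bC)$. We work with cohomology, which is dual to homology for permutation modules. We use two known results.
\begin{itemize}
\item (Looijenga \cite{Looijenga}.) Let $\chi$ be a non-trivial character of $H_1(\Sigma_h;\bZ)$ of finite order. A finite-index subgroup of the mapping class group acts on the $(2h-2)$-dimensional space $H_\chi = H^1(\Sigma_h;\chi)$. The Zariski closure of its image has identity component $\mathrm{SL}(H_\chi)$ if $\chi^2 \neq 1$, and $\Sp(H_\chi)$ if $\chi^2=1$.
\item (Hain \cite[Proposition 5.2]{Hain}.) If $\Gamma' \subset \Gamma_h$ has finite index and contains the Torelli group, then $H^1(\Gamma';H)=0$.
\end{itemize}
A \emph{virtual invariant} is a vector fixed by a subgroup of finite index.

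Let $Z$ be the space of ordered pairs of distinct points of $\Sigma_h$. The kernel $P$ of $\Gamma(S) \to \Gamma_h$ is a central extension of $\pi_1(Z)$ by the group $\bZ^2$ of boundary twists. For any character $\chi$ there is a Gysin sequence
\begin{equation}\label{eq:gysin}
H^{k-2}(\Sigma_h;\chi^2) \to H^k(\Sigma_h\times\Sigma_h;\chi\boxtimes\chi) \to H^k(Z;\chi\boxtimes\chi) \to H^{k-1}(\Sigma_h;\chi^2).
\end{equation}

Since $X(S)/\delta$ is a torsor for $H^1(\Sigma_h;\bZ/r)$, the module $W(S)$ is a sum of character lines $\bC_v$, indexed by $v \in H_1(\Sigma_h;\bZ/r)$. These are permuted by $\Gamma(S)$. Let $\Gamma(S)_v$ be the stabiliser of $v$.

\begin{lem}\label{lem:A1}
If $u_1v = u_2v \neq 0$ then $H^2(\Gamma(S)_v;\bC_v)=0$.
\end{lem}

\begin{proof}
The boundary twists act trivially on $\bC_v$, and $H_1(Z;\bZ) = H_1(\Sigma_h;\bZ)^2$. By the formula for pushing in \S\ref{sec:winding}, the group $P$ acts on $\bC_v$ through $\chi\boxtimes\chi$, where $\chi \neq 1$ is given by intersection with $\pm u_1v$.

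The cohomology of $\Sigma_h\times\Sigma_h$ with these coefficients is $H_\chi\otimes H_\chi$, concentrated in degree two. The group $H^0(\Sigma_h;\chi^2)$ is non-zero only if $\chi^2=1$. In that case it maps injectively onto the line spanned by the symplectic form. So (\ref{eq:gysin}) shows that $H^k(Z;\chi\boxtimes\chi)=0$ for $k \leq 1$, and gives an exact sequence
$$0 \lra (H_\chi\otimes H_\chi)/H^0(\Sigma_h;\chi^2) \lra H^2(Z;\chi\boxtimes\chi) \lra H^1(\Sigma_h;\chi^2).$$
By Looijenga's theorem and the inequality $2h-2 \geq 4$, neither outer term has non-zero virtual invariants. This is also true of the right-hand term when it is $H$.

It follows that $H^k(P;\bC_v)=0$ for $k \leq 1$, and that $H^2(P;\bC_v) = H^2(Z;\chi\boxtimes\chi)$ has no non-zero virtual invariants. The Hochschild--Serre spectral sequence now gives the result.
\end{proof}

\begin{lem}\label{lem:A2}
Let $M$ be a finite-dimensional complex representation of $\Sp_{2h}(\bF_2)$. Then $H^2(\Gamma_h;M) \to H^2(\Gamma(S);M)$ is surjective. For $S' \subset S$ with $S' \cong \Sigma_{h,1}$, the restriction $H^2(\Gamma(S);M) \to H^2(\Gamma(S');M)$ is injective.
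\end{lem}

\begin{proof}
Taking $\chi=1$ in (\ref{eq:gysin}) gives $H^1(Z) = H\oplus H$, and shows that $H^2(Z)$ is the quotient of $\bC^2 \oplus (H\otimes H)$ by the class of the diagonal. The virtual invariants of $H^2(Z)$ therefore have as a basis the Euler classes $e_1, e_2$ of the two tangent bundles.

These classes classify the extension $\bZ^2 \to P \to \pi_1(Z)$. Its spectral sequence shows that $H^1(P) = H\oplus H$. It also shows that $H^2(P)$ is built from $H^2(Z)/\langle e_1,e_2\rangle$ and a subspace of $H^1(Z)\otimes\bC^2$, so has no non-zero virtual invariants. Thus $(H^2(P)\otimes M)^{\Gamma_h}=0$, and $H^1(\Gamma_h;H^1(P)\otimes M)=0$ by Hain's theorem. This proves surjectivity.

The kernel of $\Gamma(S') \to \Gamma_h$ has first cohomology $H$, and $(H\otimes M)^{\Gamma_h}=0$. So $H^2(\Gamma_h;M) \to H^2(\Gamma(S');M)$ is injective. Together with the first statement, this gives the second.
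\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
(1) Here $u_1=u_2=1$. By Shapiro's lemma and Lemma \ref{lem:A1}, only $v=0$ contributes to $H^2(\Gamma(S);W(S))$. Its contribution is a quotient of $H^2(\Gamma_h)=\bC$, by Lemma \ref{lem:A2}.

(2) By Shapiro's lemma it suffices to show, for one $S'$, that restriction from $\Gamma(S)$ to $\Gamma(S')$ is injective on $H^2(-;\bC[X(S)])$. Decompose $\bC[X(S)]$ into eigenspaces for translation by $\delta$. The fixed eigenspace is $W(S)$.

If the $y_i$ are odd, the central element $T_{\partial_1}$ acts on each other eigenspace by a scalar different from $1$. So those eigenspaces have no cohomology. If the $y_i$ are even then $r=2$, and multiplication by $(-1)^{\mathrm{Arf}}$ identifies the other eigenspace with $W(S)$. It is therefore enough to consider $W(S)$.

We have $u_1=u_2$ in $\bZ/r$. This is clear for $r=2$. Otherwise it follows from $u_1+u_2=-4$ and $u_1 \equiv 2 \bmod 4$. By Lemma \ref{lem:A1}, only the summand $M = \bigoplus_{u_1v=0}\bC_v$ contributes.

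If the $y_i$ are even then $M$ is the trivial representation. If they are odd then $u_1v=0$ exactly when $2v=0$. In that case $M$ is the space of functions of the underlying $2$-Spin structure, which extends over the closed surface $\Sigma_3$. In both cases $M$ is a representation of $\Sp_6(\bF_2)$, and Lemma \ref{lem:A2} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller.
Compactification of strata of abelian differentials.
\emph{Duke Math. J.}, 167:2347--2416, 2018.

\bibitem{Bianchi}
F.~Bianchi.
A presentation of the even spin mapping class group.
arXiv:2601.00420.

\bibitem{CS}
A.~Calderon and N.~Salter.
Framed mapping class groups and the monodromy of strata of abelian differentials.
\emph{J. Eur. Math. Soc.}, 25:4719--4790, 2023.

\bibitem{DO}
I.~Dolgachev and D.~Ortland.
Point sets in projective spaces and theta functions.
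\emph{Ast\'erisque}, 165, 1988.

\bibitem{Hain}
R.~Hain.
Torelli groups and geometry of moduli spaces of curves.
In \emph{Current topics in complex algebraic geometry}, MSRI Publ. 28, pages 97--143, 1995.

\bibitem{Harer}
J.~Harer.
The rational Picard group of the moduli space of Riemann surfaces with spin structure.
\emph{Contemp. Math.}, 150:107--136, 1993.

\bibitem{HVW}
O.~Harr, M.~Vistrup and N.~Wahl.
Disordered arcs and Harer stability.
arXiv:2211.03858.

\bibitem{HJ}
S.~Humphries and D.~Johnson.
A generalization of winding number functions on surfaces.
\emph{Proc. London Math. Soc.}, 58:366--386, 1989.

\bibitem{Johnson}
D.~Johnson.
The structure of the Torelli group III.
\emph{Topology}, 24:127--144, 1985.

\bibitem{Looijenga}
E.~Looijenga.
Prym representations of mapping class groups.
\emph{Geom. Dedicata}, 64:69--83, 1997.

\bibitem{Matsumoto}
M.~Matsumoto.
A presentation of mapping class groups in terms of Artin groups and geometric monodromy of singularities.
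\emph{Math. Ann.}, 316:401--418, 2000.

\bibitem{Morita}
S.~Morita.
Families of Jacobian manifolds and characteristic classes of surface bundles II.
\emph{Math. Proc. Cambridge Philos. Soc.}, 105:79--101, 1989.

\bibitem{Polishchuk}
A.~Polishchuk.
Moduli spaces of curves with effective $r$-spin structures.
\emph{Contemp. Math.}, 403:1--20, 2006.

\bibitem{PutmanH1}
A.~Putman.
A note on the abelianizations of finite-index subgroups of the mapping class group.
\emph{Proc. Amer. Math. Soc.}, 138:753--758, 2010.

\bibitem{PutmanH2}
A.~Putman.
The second rational homology group of the moduli space of curves with level structures.
\emph{Adv. Math.}, 229:1205--1234, 2012.

\bibitem{RW}
O.~Randal-Williams.
The Picard group of the moduli space of $r$-Spin Riemann surfaces.
\emph{Adv. Math.}, 231:482--515, 2012. arXiv:1102.0715.

\bibitem{RWframed}
O.~Randal-Williams.
Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces.
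\emph{J. Topol.}, 7:155--186, 2014.

\bibitem{Sierra}
I.~Sierra.
Homological stability of spin mapping class groups and quadratic symplectic groups.
arXiv:2211.06219.

\end{thebibliography}

\end{document}
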